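\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newcommand{\T}{\mathbb{T}}
\newcommand{\n}{\nabla}
\newcommand{\p}{\partial}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\cu}{\operatorname{curl}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\BMO}{\mathrm{BMO}}
\newcommand{\ka}{\kappa}
\newcommand{\pf}{\noindent\textbf{Proof.} }
\newcommand{\qed}{\hfill$\Box$\medskip}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}

\title{Global strong solutions for the two-dimensional compressible Navier--Stokes system with sublinear bulk viscosity}
\author{Claude}
\date{Autonomous unpublished manuscript}

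\begin{document}
\maketitle

\begin{abstract}
We study the Vaigant--Kazhikhov model on the two-dimensional torus, in which the shear viscosity is constant and the bulk viscosity $\lambda$ depends on the density. Global strong solutions with large data are known to exist for $\lambda(\rho)=\rho^\beta$ with $\beta\geq1$. We go below linear growth. If $\lambda(\rho)\gtrsim\rho/\sqrt{\log\rho}$ at large density, then data of any size, possibly with vacuum, generate a unique global strong solution. Its density is bounded uniformly in time and it converges exponentially to equilibrium. For positive data of any given size we also obtain global existence for $\lambda(\rho)=\rho^\beta$ in a range $\beta_0\leq\beta<1$, where $\beta_0$ depends on that size. The proof estimates the effective viscous flux along a trajectory by means of a dyadic decomposition of the velocity adapted to the density.
\end{abstract}

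\section{Introduction}
A viscous barotropic fluid on the torus $\T^2=\mathbb{R}^2/\mathbb{Z}^2$, with density $\rho\geq0$ and velocity $u$, is governed by the system
\begin{equation}\label{NS}
\begin{cases}
\p_t\rho+\dv(\rho u)=0,\\
\p_t(\rho u)+\dv(\rho u\otimes u)-\mu\Delta u-\n\big((\mu+\lambda(\rho))\dv u\big)+\n P(\rho)=0,\\
(\rho,\rho u)|_{t=0}=(\rho_0,\rho_0u_0).
\end{cases}
\end{equation}
Here $\mu>0$ is a constant, $\lambda\geq0$, and $P(\rho)=\rho^\gamma$ with $\gamma>1$. We take the total mass equal to one. Other masses and other pressure constants reduce to this case by rescaling density and time.

For $\lambda(\rho)=\rho^\beta$, Vaigant and Kazhikhov \cite{VK} proved that large data with positive density generate global strong solutions when $\beta>3$. Haspot \cite{Ha} used commutator estimates to reach $\beta>2$. Jiu, Wang and Xin \cite{JWX} allowed vacuum, and Huang and Li \cite{HL} obtained $\beta>4/3$. Three recent preprints give the best results known to us.
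\begin{itemize}
\item Fan, Jiang, Li and L\"u \cite{FJLL} treat every $\beta>1$, and also $\lambda(\rho)=\rho\log^\alpha(e+\rho)$ with $\alpha>1/2$. Their bounds are uniform in time.
\item Fan, Huang and Lei \cite{FHL} treat $\lambda(\rho)=\rho$ on the torus, with a density bound that depends on time.
\item Li, Liang and Ye \cite{LLY} treat $\lambda(\rho)=\rho$ in the plane.
\end{itemize}
For slower growth, the existing results need a small energy \cite{FG} or a large viscosity coefficient \cite{DM}.

The arguments of \cite{FJLL,FHL,LLY} rest on a bound of order $R\log R$ for the time integral of the effective viscous flux, where $R$ is the maximal density. Roughly speaking, raising the density from $R/2$ to $R$ then costs an energy $\lambda(R)/(R\log R)$. For $\lambda(R)=R$ the sum of these costs over dyadic $R$ barely diverges. It converges as soon as $\lambda(R)=R/\log^aR$ with $a>0$. In this paper we replace the factor $\log R$ by $(\log R\,\log\log R)^{1/2}$.

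Half of the logarithm comes from the failure of the embedding $H^1\subset L^\infty$. The other half comes from a cubic term in the estimate of the acceleration, which is large where the density, and hence the viscosity, is small. We remove this second half, up to a factor $(\log\log R)^{1/2}$. To do so we integrate the fast part of the acceleration by parts in time along the trajectory. The cubic term then involves only the frequencies near the cut between fast and slow, and it becomes small when we average over the position of this cut.

\subsection{Results}
By a \emph{global strong solution} we mean, as in \cite{FJLL}, a solution such that for all $T>0$ and $1<s<q/(q-1)$,
\begin{equation}\label{class}
\begin{aligned}
&\rho\in C([0,T];W^{1,q}),\quad \p_t\rho\in L^\infty_T(L^2),\quad \rho u,\ \sqrt\rho\,u\in C([0,T];L^2),\\
&u\in L^\infty_T(H^1)\cap L^2_T(H^2)\cap L^s_T(W^{2,q}),\quad \sqrt\rho\,\p_tu\in L^2_T(L^2),\\
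&\sqrt t\,u\in L^2_T(W^{2,q}),\quad \sqrt t\,\p_tu\in L^2_T(H^1).
\end{aligned}
\end{equation}

\begin{theorem}\label{theo1}
Let $\mu>0$, $\gamma>1$ and $K\geq1$. There is a number $R_*=R_*(\mu,\gamma,K)$ with the following property. Let $\lambda\in C^1([0,\infty))\cap C^2((0,\infty))$ be nonnegative and satisfy
\begin{gather}
\lambda\leq K\ \text{ on }[0,1],\qquad s|\lambda'(s)|\leq K(2\mu+\lambda(s))\ \text{ for }s>0,\label{H1}\\
\lambda(s)\geq\frac{s}{K\sqrt{\log s}}\quad\text{for }2\leq s\leq R_*.\label{H2}
\end{gather}
Let $2<q<\infty$ and assume that
\begin{equation}\label{data}
0\leq\rho_0\in W^{1,q},\qquad \int\rho_0=1,\qquad \|\rho_0\|_{L^\infty}+\|u_0\|_{H^1}\leq K.
\end{equation}
Then \eqref{NS} has a unique global strong solution, and $\rho\leq R_*$ for all times. Moreover, with $u_\infty=\int\rho_0u_0$, for every $1\leq p<\infty$,
\begin{equation}\label{decay}
\|\rho(t)-1\|_{L^p}+\|u(t)-u_\infty\|_{W^{1,p}}\leq C_pe^{-\eta_pt},\qquad t\geq1,
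\end{equation}
where $C_p,\eta_p>0$ depend only on $\mu,\gamma,K,p$.
\end{theorem}

\begin{remark}
If \eqref{H1} holds and $\lambda(s)\geq cs/\sqrt{\log s}$ for all $s\geq2$, we may take $K$ as large as we like. The data are then of arbitrary size. This covers $\lambda(\rho)=\rho^\beta$ for all $\beta\geq1$, and the sublinear laws
$$\lambda(\rho)=\frac{\rho}{\log^a(e+\rho)},\qquad 0<a\leq\frac12.$$
For $\lambda(\rho)=\rho$, the time-independent bound and the decay improve on \cite{FHL}.
\end{remark}

The second result concerns exponents below one.

\begin{theorem}\label{theo2}
Let $\mu>0$, $\gamma>1$ and $K\geq1$. There is $\beta_0=\beta_0(\mu,\gamma,K)<1$ with the following property. Let $\lambda(\rho)=\lambda_0\rho^\beta$ with $\beta_0\leq\beta\leq1$ and $K^{-1}\leq\lambda_0\leq K$. Let the data satisfy \eqref{data} and $\rho_0\geq K^{-1}$. Then \eqref{NS} has a global strong solution satisfying \eqref{decay}, whose density stays between two positive constants. It is unique among global strong solutions with $\inf_{t,x}\rho>0$.
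\end{theorem}

\begin{remark}
No smallness is assumed in Theorem \ref{theo2}, but $\beta_0$ depends on $K$. We do not obtain one exponent $\beta<1$ that works for all data.
\end{remark}

\begin{remark}
Several ingredients come from earlier work. The moment estimate of Section \ref{moments} adapts arguments of \cite{FJLL,LLY}, which go back to \cite{Li,VK}. The estimate of Section \ref{velocity} is that of \cite{FJLL}, following \cite{Ho,De,HL}. The summation of costs over density levels is taken from \cite{FJLL,LLY}. Kernel representations of the flux along trajectories appear in \cite{FLL}. Our decomposition is a quadratic $K$-functional of real interpolation, and a different use of interpolation for flows with rough density is made in \cite{DW}. The new part is the construction in Sections \ref{dyadic}, \ref{blocks} and \ref{flux}. Once the density is bounded, we take existence, uniqueness and decay from \cite{FJLL}.
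\end{remark}

Section \ref{aux} collects auxiliary results and Section \ref{dyadic} introduces the decomposition. In Section \ref{proof1} we reduce Theorem \ref{theo1} to a lower bound for the dissipation, which is proved in Section \ref{apriori}. Theorem \ref{theo2} is proved in Section \ref{proof2}.

\subsubsection*{Notation}
We write $A\lesssim B$ when $A\leq CB$ with $C$ depending only on $\mu,\gamma,K$. The $L^p(\T^2)$ norm is $\|\cdot\|_p$, and $\bar f=\int f$. We set $\la f,g\ra=\int\rho f\cdot g$ and $\|f\|_\rho=\la f,f\ra^{1/2}$. Further, $\cu w=\p_1w^2-\p_2w^1$, $\n^\perp=(-\p_2,\p_1)$, $\{f,g\}=\p_1f\p_2g-\p_2f\p_1g$ and $\dot f=D_tf=\p_tf+u\cdot\n f$. We use
\begin{gather*}
\nu=2\mu+\lambda(\rho),\quad d=\dv u,\quad\omega=\cu u,\quad F=\nu d-P,\quad\theta(s)=\int_1^s\frac{2\mu+\lambda(\tau)}{\tau}d\tau,\\
D=\int(\nu d^2+\mu\omega^2),\quad B=\|\dot u\|_\rho,\quad M=\|\rho\|_\infty,\quad\sigma=\tfrac14\min\{1,\gamma-1\}.
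\end{gather*}
The system then gives
\begin{equation}\label{form}
\rho\dot u=\n F+\mu\n^\perp\omega,\qquad D_t\theta(\rho)+P=-F.
\end{equation}
By \eqref{H1}, $\nu\lesssim(1+\rho)^K$. Finally, $\zeta$ is a fixed smooth nondecreasing function equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$.

\section{Auxiliary assertions}\label{aux}
The first lemma lists classical inequalities. For the first one see for instance \cite{HL}.

\begin{lemma}\label{classical}
With constants independent of $p\in[4,\infty)$,
\begin{gather}
\|f\|_p\lesssim\sqrt p\,\|f\|_2^{2/p}\|f\|_{H^1}^{1-2/p},\label{GN}\\
\|\n w\|_p\lesssim p\big(\|\dv w\|_p+\|\cu w\|_p\big),\qquad|f(x)-f(x')|\lesssim|x-x'|^{1-2/p}\|\n f\|_p,\label{Morrey}\\
\|f\|_{\BMO}\lesssim\|\n f\|_{L^{2,\infty}}\lesssim\|\n f\|_2,\qquad\|f\|_4\lesssim\|f\|_2^{1/2}\|f\|_{\BMO}^{1/2}+\|f\|_2.\label{BMO}
\end{gather}
In each of the spaces $L^2$, $L^4$ and $L^{2,\infty}$, the norm of $\n f+\mu\n^\perp g$ controls those of $\n f$ and $\n g$. If $\rho\geq0$, $\int\rho=1$ and $\|\rho\|_\gamma\lesssim1$, then
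\begin{equation}\label{Poincare}
\|f\|_{H^1}\lesssim\Big|\int\rho f\Big|+\|\n f\|_2\leq\|f\|_\rho+\|\n f\|_2.
\end{equation}
\end{lemma}

\begin{lemma}[\cite{CLMS,CRW}]\label{jac}
Let $R_{ij}=\Delta^{-1}\p_i\p_j$ and $1<p<\infty$. Then
$$\Big|\int f\{g,h\}\Big|\lesssim\|f\|_{\BMO}\|\n g\|_2\|\n h\|_2,\qquad\|[g,R_{ij}]f\|_p\leq C_p\|\n g\|_2\|f\|_p.$$
\end{lemma}

The next lemma needs no lower bound on the density.

\begin{lemma}\label{local}
Let $0\leq\rho\leq R$ and let $\Omega$ be a disc of centre $x_0$ and radius $r\leq1/4$. Then
$$\int_\Omega\frac{\rho|f|}{|x-x_0|}dx\lesssim R^{1/2}\|f\|_\rho+Rr\|\n f\|_2.$$
\end{lemma}
\pf Let $f_\Omega$ be the mean of $f$ on $\Omega$, and let $m=\int_\Omega\rho$. Since $\|f-f_\Omega\|_{L^4(\Omega)}\lesssim r^{1/2}\|\n f\|_2$, the contribution of $f-f_\Omega$ is $\lesssim Rr\|\n f\|_2$. By rearrangement, $\int_\Omega\rho|x-x_0|^{-1}\lesssim(Rm)^{1/2}$. Finally, Poincar\'e's inequality gives $m^{1/2}|f_\Omega|\lesssim\|f\|_\rho+R^{1/2}r\|\n f\|_2$. \qed

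We shall use the following special case of \cite[Theorem 1.1]{FJLL}.

\begin{proposition}[\cite{FJLL}]\label{super}
Let $0\leq\lambda\in C^1([0,\infty))\cap C^2((0,\infty))$. Assume that $s|\lambda'(s)|\leq C_\lambda(2\mu+\lambda(s))$ for $s>0$, and that $\theta(s)\geq c_\lambda s\log(e+s)$ for $s\geq r_\lambda$, where $c_\lambda>0$. For data satisfying \eqref{data}, system \eqref{NS} has a unique global strong solution. It satisfies \eqref{decay} and
\begin{equation}\label{unif}
\sup_{t>0}\big(M+\|u\|_{H^1}\big)+\int_0^\infty\big(B^2+\min\{1,t\}\|\n\dot u\|_2^2\big)dt\leq C.
\end{equation}
The constants depend only on $\mu,\gamma,K,C_\lambda,c_\lambda,r_\lambda$, a bound for $\lambda$ on $[0,2]$, and $p$.
\end{proposition}

\section{A dyadic decomposition adapted to the density}\label{dyadic}
In this section time is fixed, $R$ is large in terms of $\mu,\gamma,K$, and $N=\log R$. We assume that $u\in H^1$ and
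\begin{equation}\label{stand}
0\leq\rho\leq R,\quad\int\rho=1,\quad\|\rho\|_\gamma+\|u\|_\rho\lesssim1,\quad\|P\|_{4K}^2+\int\nu\leq R^\sigma.
\end{equation}

\subsection{Definition and first properties}
For a vector field $w\in H^1$ we set $F_w=\nu\dv w-P$, $\omega_w=\cu w$ and
$$\Q(w)=\int\nu(\dv w)^2+\mu(\cu w)^2,\qquad\Y(w)=\int\frac{F_w^2}{\nu}+\mu\omega_w^2.$$
The bilinear form of $\Q$ is written $\Q(\cdot,\cdot)$. By \eqref{stand},
\begin{equation}\label{elem}
\|\n w\|_2^2\lesssim\Q(w)\lesssim\Y(w)+R^\sigma,\qquad\|F_w\|_1^2\leq R^\sigma\Y(w),\qquad\|F_w\|_2^2\lesssim R^K\Y(w).
\end{equation}
We put
$$H=\Y(u)+R^{2\sigma},\qquad\text{so that}\qquad D\lesssim H\lesssim D+R^{2\sigma}.$$

\begin{definition}
For integers $k\geq-1$ let $\ka_k=2^kR^{1+\sigma}$ and $r_k=(R\ka_k)^{-1/2}$. Let $v_k$ be the minimiser in $H^1$ of
$$J_k(w)=\|u-w\|_\rho^2+\ka_k^{-1}\Y(w).$$
We set $z_k=u-v_k$, $V_k=v_{k+1}-v_k$, $E_k=J_k(v_k)$ and $Y_k=\ka_kE_k$. For $k\geq0$ we also set
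$$a_k^2=Y_{k+1}-Y_{k-1}+\frac{Y_k}{R},\qquad\alpha_k^2=Y_k+R^\sigma,\qquad\delta_k^2=\|V_k\|_\rho^2+\frac{\Q(V_k)}{\ka_k}.$$
\end{definition}

The minimiser exists and is unique by \eqref{Poincare}. One may think of $V_k$ as the part of $u$ that viscosity damps at the rate $\ka_k$. Write $F_k=F_{v_k}$ and $\omega_k=\omega_{v_k}$. The Euler--Lagrange equation is
\begin{equation}\label{EL}
\ka_k\la z_k,\varphi\ra=\int F_k\dv\varphi+\mu\omega_k\cu\varphi\qquad(\varphi\in H^1),
\end{equation}
that is, $\n F_k+\mu\n^\perp\omega_k=-\ka_k\rho z_k$.

\begin{proposition}\label{props}
The sequence $E_k$ is nonincreasing, $Y_k$ is nondecreasing, and $E_k\lesssim1$. For $k\geq0$,
\begin{gather}
D_k:=\Y(u)-Y_k=\ka_k\|z_k\|_\rho^2+\Q(z_k)\in[0,H],\label{Dk}\\
\delta_k^2\leq2(E_k-E_{k+1}),\qquad\ka_k\big(\delta_k^2+\|z_k\|_\rho^2\big)\lesssim a_k^2\lesssim Y_k,\label{delta}\\
\|F_k\|_{H^1}+\|\omega_k\|_{H^1}\lesssim(R\ka_k)^{1/2}a_k.\label{Fk}
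\end{gather}
Summing over the $k\geq0$ such that $\ka_k\leq4N^6RH$, we have
\begin{equation}\label{sums}
\sum a_k^2\lesssim H,\qquad\sum a_k\lesssim(NH)^{1/2},\qquad\sum a_k^2Y_k^{-1/2}\lesssim H^{1/2}.
\end{equation}
\end{proposition}
\pf We have $E_k\leq J_k(0)\lesssim1$. Since $J_k$ is quadratic,
$$J_k(w)=E_k+\|w-v_k\|_\rho^2+\ka_k^{-1}\Q(w-v_k).$$
The choice $w=u$ gives \eqref{Dk}. The same identity for $J_{k+1}(v_k)\leq E_k$ gives the first part of \eqref{delta}. The choice $w=v_{k+1}$ gives
$$Y_{k+1}-Y_k=\ka_k\|z_{k+1}\|_\rho^2+\ka_k\delta_k^2.$$
This proves the monotonicity statements. In particular $Y_{k+1}\leq2Y_k$, and the rest of \eqref{delta} follows.

By \eqref{EL}, $\|\n F_k\|_2+\|\n\omega_k\|_2\lesssim R^{1/2}\ka_k\|z_k\|_\rho$. By \eqref{elem}, $|\bar F_k|^2\leq R^\sigma Y_k\leq R\ka_ka_k^2$. This gives \eqref{Fk}.

For \eqref{sums}, note that $Y_k\lesssim\min\{\ka_k,H\}$ and that only $O(N)$ of the indices satisfy $\ka_k\geq H$. Hence $\sum Y_k\lesssim NH$ and $\sum Y_k^{1/2}\lesssim NH^{1/2}$. The first sum in \eqref{sums} now telescopes. So does the third, because $(Y_{k+1}-Y_{k-1})Y_k^{-1/2}\lesssim Y_{k+1}^{1/2}-Y_{k-1}^{1/2}$. For the second sum, use $a_k\lesssim\ka_k^{1/2}$ when $\ka_k<H$, and Cauchy--Schwarz for the other indices. \qed

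\subsection{Product laws}
\begin{lemma}\label{product}
Let $F_w,\omega_w\in H^1$. Set $f_w=|F_w|+|\omega_w|$ and $g_w=\|F_w\|_{H^1}+\|\omega_w\|_{H^1}$. For every $S\in L^4$,
\begin{equation}\label{prod1}
\|f_wS\|_2\lesssim\sqrt N\,\Y(w)^{1/N}g_w^{1-2/N}\|S\|_2^{1-4/N}\|S\|_4^{4/N}.
\end{equation}
For $S_w=\nu^{-1/2}|F_w|+|\omega_w|$ we have
\begin{equation}\label{prod2}
\|S_w\|_4^2\lesssim\|f_wS_w\|_2\lesssim\sqrt N\,g_w\Y(w)^{1/2}.
\end{equation}
\end{lemma}
\pf Use H\"older's inequality with exponents $N$ and $2N/(N-2)$. Bound $\|f_w\|_N$ by \eqref{GN} and \eqref{elem}, noting that $R^{K/N}=e^K$. Interpolating the other factor between $L^2$ and $L^4$ gives \eqref{prod1}. The first part of \eqref{prod2} holds because $S_w\lesssim f_w$. Inserting it in \eqref{prod1} gives
$$\|f_wS_w\|_2^{1-2/N}\lesssim\sqrt N\big(g_w\Y(w)^{1/2}\big)^{1-2/N},$$
which is the second part. \qed

\subsection{Test fields}
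Fix a point $x_0$ and write $y=x-x_0$.

\begin{definition}
A vector field $\psi$ has \emph{$k$-size at most $A$} if $\psi=\psi^{(1)}+\psi^{(2)}+\psi^{(3)}$, with $\psi^{(3)}\in H^1$ and
$$|\psi^{(1)}|\leq\frac{A}{R^{1/2}|y|}\mathbf 1_{|y|\leq r_k},\qquad\|\psi^{(2)}\|_\rho\leq A,\qquad\Q(\psi^{(3)})\leq A^2R^{-4}\ka_k.$$
\end{definition}

\begin{lemma}\label{size}
Let $\psi$ be supported in $|y|\leq1/4$, with $|\psi|\lesssim\varepsilon|y|^{-1}$ and $|\n\psi|\lesssim|y|^{-2}$, where $N^{-1}\leq\varepsilon\leq1$. Then its $k$-size is $\lesssim\varepsilon(NR)^{1/2}$. If moreover $\psi=0$ for $|y|\geq r_ke^\Lambda$, where $\Lambda\geq1$, then its $k$-size is $\lesssim\varepsilon(\Lambda R)^{1/2}$.
\end{lemma}
\pf Take $\psi^{(1)}=\psi\mathbf 1_{|y|\leq r_k}$. In the first case take $\psi^{(3)}=\zeta(|y|/(R^{K+2}r_k))\psi$, so that $\Q(\psi^{(3)})\lesssim R^{-K-3}\ka_k$. In the second case take $\psi^{(3)}=0$. The remaining piece satisfies $\|\psi^{(2)}\|_\rho^2\lesssim\varepsilon^2R\int dr/r$, where the integral has logarithmic length $O(N)$ in the first case and $\Lambda$ in the second. \qed

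\begin{lemma}\label{pair}
Let $\psi$ have $k$-size at most $A$. Then
\begin{equation}\label{pair1}
|\la V_k,\psi\ra|\lesssim A\big(\delta_k+R^{-2}E_k^{1/2}\big),\qquad|\la z_k,\psi\ra|\lesssim A(H/\ka_k)^{1/2}.
\end{equation}
Let $\varphi\in H^1$ solve $\ka_k\la\varphi,\cdot\ra+\Q(\varphi,\cdot)=\la\psi,\cdot\ra$. Then
\begin{equation}\label{pair2}
\Q(\varphi)\lesssim A^2/\ka_k,\qquad\|\nu\dv\varphi\|_{\BMO}+\|\cu\varphi\|_{\BMO}\lesssim R^{1/2}A.
\end{equation}
Moreover $\varphi=\varphi'+\varphi''$ with $\ka_k\|\varphi'\|_\rho\lesssim A$ and $\Q(\varphi'')\lesssim A^2R^{-4}/\ka_k$.
\end{lemma}
\pf Let $\psi'=\psi^{(1)}+\psi^{(2)}$. Since $R^{1/2}r_k=\ka_k^{-1/2}$, Lemma \ref{local} gives
\begin{equation}\label{dual}
|\la f,\psi'\ra|\lesssim A\big(\|f\|_\rho+\ka_k^{-1/2}\|\n f\|_2\big).
\end{equation}
By \eqref{EL}, $|\la z_j,\psi^{(3)}\ra|\lesssim AR^{-2}E_k^{1/2}$ for $j=k,k+1$. As $V_k=z_k-z_{k+1}$, these two bounds and \eqref{Dk} give \eqref{pair1}.

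Let $\varphi'$ and $\varphi''$ be the solutions for $\psi'$ and $\psi^{(3)}$. Testing the first equation with $\varphi'$ and using \eqref{dual}, we get $\ka_k^2\|\varphi'\|_\rho^2+\ka_k\Q(\varphi')\lesssim A^2$. The field $\ka_k\varphi''$ minimises $\|w-\psi^{(3)}\|_\rho^2+\ka_k^{-1}\Q(w)$. Comparing with $w=\psi^{(3)}$ gives
$$\|\ka_k\varphi''-\psi^{(3)}\|_\rho^2+\ka_k\Q(\varphi'')\leq A^2R^{-4}.$$
Finally,
$$\n(\nu\dv\varphi)+\mu\n^\perp\cu\varphi=\ka_k\rho\varphi'-\rho\psi'+\rho(\ka_k\varphi''-\psi^{(3)}).$$
The right-hand side is $\lesssim R^{1/2}A$ in $L^{2,\infty}$, so Lemma \ref{classical} gives the $\BMO$ bound. \qed

\section{Proof of Theorem \ref{theo1}}\label{proof1}
Let $(\rho,u)$ be a global strong solution with data \eqref{data}. After a Galilean transformation we may assume that $\int\rho u=0$. The energy identity and \eqref{Poincare} give
\begin{equation}\label{energy}
\sup_{t\geq0}\int\big(\rho|u|^2+\rho^\gamma\big)+\int_0^\infty D\,dt\lesssim1,\qquad\|u\|_{H^1}^2\lesssim D.
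\end{equation}

We first choose a time $t_0>0$ such that
\begin{equation}\label{t0}
M\leq2K\ \text{ on }[0,t_0],\qquad\Y(u)(t_0)\lesssim1.
\end{equation}
Testing \eqref{form} with $u-u_0$ gives $\Y(u)\leq\Y(u_0)+2B\|u-u_0\|_\rho$, where both functionals use the density at time $t$. By \eqref{class}, $B\in L^2(0,1)$ and
$$\|u(t)-u_0\|_\rho\leq\int_0^t\big(B+\|u\cdot\n u_0\|_\rho\big)d\tau=o(\sqrt t).$$
Since $\liminf_{t\to0}\sqrt t\,B(t)=0$, a suitable small $t_0$ satisfies \eqref{t0}.

The heart of the paper is the following lower bound for the dissipation needed to reach a given density.

\begin{proposition}\label{key}
There are $c_0>0$ and $R_0>8K$, depending only on $\mu,\gamma,K$, with the following property. Let $R\geq R_0$ and $N=\log R$. Assume that the inequalities in \eqref{H1} and \eqref{H2} hold for $s\leq R$, and that $T$ is the first time at which $M(T)=R$. Then
\begin{equation}\label{alt}
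\int_{t_0}^T\log(e+M)D\,dt\geq c_0N\qquad\text{or}\qquad\int_{t_0}^TMD\,dt\geq\frac{c_0R}{N\sqrt{\log N}}.
\end{equation}
\end{proposition}

We prove it in Section \ref{apriori}. Let $R_j=2^jR_0$ and $N_j=\log R_j$. Suppose that $M$ reaches $R_J$ and that the inequalities on $\lambda$ hold up to $R_J$. Let $T_j$ be the first time at which $M=R_j$, let $T_{-1}=t_0$, and let $\varepsilon_j=\int_{T_{j-1}}^{T_j}D\,dt$. In either case of \eqref{alt},
$$\frac1{N_j\sqrt{\log N_j}}\lesssim\sum_{i=0}^j\Big(\frac{N_i}{N_j^2}+2^{i-j}\Big)\varepsilon_i,\qquad0\leq j\leq J.$$
For each $i$, the sum over $j\geq i$ of the coefficient of $\varepsilon_i$ is $\lesssim1$. Hence \eqref{energy} gives
$$\sum_{j=0}^J\frac1{N_j\sqrt{\log N_j}}\lesssim1.$$
The full series diverges. So this is impossible for some $J=J(\mu,\gamma,K)$, and we set $R_*=R_J$. We have shown that $M<R_*$ for every global strong solution, provided that the inequalities on $\lambda$ hold for $s\leq R_*$.

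Now let $\tilde\lambda(s)=\lambda(s)+s^2\zeta(s/R_*)$. This function agrees with $\lambda$ on $[0,R_*]$. It satisfies the assumptions of Proposition \ref{super} with constants depending only on $\mu,\gamma,K$. The corresponding solution has $M<R_*$, so it solves \eqref{NS}. It satisfies \eqref{decay} and \eqref{unif}. Any other global strong solution of \eqref{NS} also has $M<R_*$. It therefore solves the modified problem and coincides with the first one. \qed

\section{A priori estimates on the density and the velocity}\label{apriori}
This section proves Proposition \ref{key}. We work on $[t_0,T]$, where $1\leq M\leq R$, and we take $R$ as large as needed. We assume that the first inequality in \eqref{alt} fails and prove the second. Set
$$\E=\int_{t_0}^TMD\,dt\lesssim R.$$

\subsection{Gain of integrability for the density}\label{moments}
\begin{lemma}\label{mom}
If $c_0$ is small enough, then \eqref{stand} holds on $[t_0,T]$.
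\end{lemma}
\pf Fix an integer $n\geq3$ with $n+1\geq4K\gamma$. Set $\ell=\log(e+M)$, $m=\int\rho^{n+1}\geq1$ and $\xi=\Delta^{-1}\dv(\rho u)$. From \eqref{NS} and \eqref{form},
$$D_t(\theta(\rho)+\xi)+P=\mathcal G-\bar F,\qquad\mathcal G=[u^j,R_{ij}](\rho u^i).$$
By \eqref{energy}, $-\bar F\leq s_1^\gamma+D\int\nu$ for some constant $1\leq s_1\lesssim1$. Let
$$f=\big(\theta(\rho)+\xi-\theta(s_1)\big)_+,\qquad Z=N^n+\int\rho f^n.$$
Note that $f$ vanishes near the vacuum.

Let $r=(2n+2)/(n+2)$. The Sobolev inequality and \eqref{energy} give
\begin{equation}\label{xi}
\|\xi\|_{2n+2}\lesssim\|\rho u\|_r\lesssim\min\big\{\|\rho\|_{n+1}^{1/2},\ \|\rho\|_{n+1}D^{1/2}\big\}.
\end{equation}
Since $\|\rho\|_r\leq\|\rho\|_{n+1}^{1/2}$, it follows that $\int\rho|\xi|^n\lesssim m^{1/2}$. Integrating the definition of $\theta$ between $\rho/2$ and $\rho$, we find $\rho\lesssim1+\sqrt\ell\,\theta_+$ by \eqref{H2} and $\nu\lesssim1+\theta_+$ by \eqref{H1}. Thus $m\lesssim\ell^{n/2}(1+\int\rho f^n+m^{1/2})$, and so
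\begin{equation}\label{mZ}
m\lesssim\ell^{n/2}Z,\qquad m^{1/2}\lesssim Z,\qquad\int\nu\lesssim1+\Big(\int\rho\theta_+^n\Big)^{1/n}\lesssim Z^{1/n}.
\end{equation}

Where $\rho\geq s_1$ we have $s_1^\gamma-P\leq0$, and where $\rho\leq s_1$ we have $f\leq|\xi|$. Therefore
$$Z'\lesssim\int\rho f^{n-1}|\mathcal G|+DZ+\int|\xi|^{n-1}.$$
Using the second bound in \eqref{xi} for two factors and the first for the others, we get $\int|\xi|^{n-1}\lesssim Dm^{1/2}\lesssim DZ$. H\"older's inequality and \eqref{GN} with $p=(n+1)(1+\ell)$ give $\|\rho u\|_{n+1}\lesssim(\ell D)^{1/2}\|\rho\|_{n+1}$. Hence, by Lemma \ref{jac} and \eqref{mZ},
$$\int\rho f^{n-1}|\mathcal G|\leq Z^{1-1/n}\|\rho\|_{n+1}^{1/n}\|\mathcal G\|_{n+1}\lesssim\sqrt\ell\,DZ^{1-1/n}m^{1/n}\lesssim\ell DZ.$$
So $Z'\lesssim\ell DZ$, while $Z(t_0)\lesssim N^n$ by \eqref{t0}. Since $\int_{t_0}^T\ell D\,dt<c_0N$, we obtain $m\lesssim N^{3n/2}R^{Cc_0}$. Finally $\|P\|_{4K}^2+\int\nu\lesssim m$. \qed

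From now on, Section \ref{dyadic} applies at each time in $[t_0,T]$.

\subsection{A logarithmic estimate for the velocity}\label{velocity}
By \eqref{class}, $u\in L^2(t_0,T;W^{2,q})\cap H^1(t_0,T;H^1)$ and $\p_t\rho\in L^2(t_0,T;L^q)$. Equation \eqref{EL} shows that each $v_k$ is bounded in $W^{2,q}$. Taking difference quotients in \eqref{EL} gives $\p_tv_k\in L^2(t_0,T;H^1)$. The following computations are therefore valid for $w=u$ and $w=v_k$.

Set $\Pi(w)=\{u^1,w^2\}+\{w^1,u^2\}$ and $\Pi'(w)=\{w^1,u^1\}+\{w^2,u^2\}$. Then
\begin{equation}\label{comm}
(D_t+d)\dv w=\dv\dot w+\Pi(w),\qquad(D_t+d)\cu w=\cu\dot w+\Pi'(w).
\end{equation}
The functions $c_1=1+\rho\lambda'(\rho)/\nu$ and $c_2=c_1-\gamma$ are bounded by \eqref{H1}. The mass equation gives
\begin{equation}\label{DF}
D_tF_w=\nu\big(\dv\dot w+\Pi(w)\big)-d\,(c_1F_w+c_2P).
\end{equation}
Consequently
\begin{equation}\label{dY}
\frac d{dt}\Y(w)=2\int\big(F_w\dv\dot w+\mu\omega_w\cu\dot w\big)+\CC(w),
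\end{equation}
where
$$\CC(w)=2\int\big(F_w\Pi(w)+\mu\omega_w\Pi'(w)\big)-\int d\Big(\frac{c_1F_w^2+2c_2PF_w}{\nu}+\mu\omega_w^2\Big).$$
We bound the first integral by Lemma \ref{jac}. The second is $\lesssim D^{1/2}(\|f_wS_w\|_2+\|P\|_4\|S_w\|_4)$. By \eqref{prod2},
\begin{equation}\label{Cw}
|\CC(w)|\lesssim D^{1/2}\Big(\sqrt N\,g_w\big(\Y(w)+R^\sigma\big)^{1/2}+R^\sigma\Big).
\end{equation}

\begin{lemma}\label{logH}
We have $\log H\lesssim NR$ on $[t_0,T]$. For every interval $I\subset[t_0,T]$,
$$\int_I\frac{B^2+|H'|}{H}dt\lesssim N(1+\E)+R^{2\sigma}|I|.$$
\end{lemma}
\pf By \eqref{form} and \eqref{dY}, $H'=-2B^2+\CC(u)$. By \eqref{form} and \eqref{elem},
\begin{equation}\label{gu}
g_u\lesssim M^{1/2}B+R^{\sigma/2}H^{1/2}.
\end{equation}
So \eqref{Cw} and Young's inequality give
$$|\CC(u)|\leq B^2+CH\big(NMD+R^{2\sigma}\mathbf 1_{D<R^{2\sigma}}\big).$$
We have $H\lesssim R^{2\sigma}$ at $t_0$, and whenever $D\leq R^{2\sigma}$. At all other times $(\log H)'\lesssim NMD$. Hence $0\leq\log H\lesssim N(1+\E)$. Integrating the differential inequality over $I$ now bounds $\int_IB^2/H$, and then $\int_I|H'|/H$. \qed

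\subsection{Evolution of the dyadic blocks}\label{blocks}
We differentiate $E_k=\|z_k\|_\rho^2+\ka_k^{-1}\Y(v_k)$. By \eqref{dY} and \eqref{EL}, the terms containing $\dot v_k$ cancel. By \eqref{form} and \eqref{EL}, $\la z_k,\dot u\ra=-\ka_k\|z_k\|_\rho^2-\Q(z_k)$. Thus
\begin{equation}\label{dE}
E_k'=-2D_k+\ka_k^{-1}\CC(v_k).
\end{equation}

We next estimate the acceleration of $v_k$. The important point is that the factor $\sqrt N$ multiplies only $a_k$, which is square summable.

\begin{lemma}\label{accel}
Let $k\geq0$ and $\ka_k\leq4N^6RH$. If $\psi$ has $k$-size at most $A$, then
$$|\la\dot v_k,\psi\ra|\lesssim A\Big(\min\big\{(\ka_kH)^{1/2},B+H\big\}+(RH)^{1/2}\big(\alpha_k+\sqrt N\,a_k\big)\Big).$$
\end{lemma}
\pf Write $\ka=\ka_k$. Differentiate \eqref{EL} in time with a test field transported by the flow. By \eqref{comm} and \eqref{DF}, for every $\varphi\in H^1$,
$$\ka\la\dot v_k,\varphi\ra+\Q(\dot v_k,\varphi)=T_1-T_2-T_3+T_4,$$
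where
\begin{align*}
T_1&=\ka\la\dot u,\varphi\ra,\\
T_2&=\int\nu\dv\varphi\,\Pi(v_k)+\mu\cu\varphi\,\Pi'(v_k),\\
T_3&=\int F_k\Pi(\varphi)+\mu\omega_k\Pi'(\varphi),\\
T_4&=\int d\,\big((c_1F_k+c_2P)\dv\varphi+\mu\omega_k\cu\varphi\big).
\end{align*}
Choose $\varphi$ as in Lemma \ref{pair}. The left-hand side is then $\la\dot v_k,\psi\ra$.

By \eqref{form}, $|\la\dot u,w\ra|\leq H^{1/2}\Q(w)^{1/2}$ for every $w$. Hence $|T_1|\lesssim A(\ka H)^{1/2}$. The splitting $\varphi=\varphi'+\varphi''$ also gives
$$|T_1|\lesssim AB+AR^{-2}(\ka H)^{1/2}\lesssim A(B+H).$$
Lemma \ref{jac}, \eqref{pair2} and \eqref{Fk} give
$$|T_2|\lesssim A(RH)^{1/2}\alpha_k,\qquad|T_3|\lesssim A(RH)^{1/2}a_k.$$

For $T_4$, let $S=|\dv\varphi|+|\cu\varphi|$. Then $\|S\|_2\lesssim A\ka^{-1/2}$. Applying \eqref{BMO} to $\nu\dv\varphi$ and to $\cu\varphi$, we find $\|S\|_4\lesssim R^{K/2}A\ka^{-1/4}$. Insert these bounds and \eqref{Fk} in \eqref{prod1}. The powers of $\ka$ cancel, and since $Y_k\leq Ra_k^2$,
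$$\|f_{v_k}S\|_2\lesssim(NR)^{1/2}A\,Y_k^{1/N}a_k^{1-2/N}\lesssim(NR)^{1/2}Aa_k.$$
Also
$$\|PS\|_2\leq\|P\|_{4K}\|S\|_2^{1-1/K}\|S\|_4^{1/K}\lesssim R^{\sigma/2}R^{1/2}A\leq R^{1/2}A\alpha_k.$$
As $\|d\|_2\lesssim H^{1/2}$, the lemma follows. \qed

\subsection{The effective flux along a trajectory}\label{flux}
Let $X(t)$ be a trajectory of $u$ with $\rho(T,X(T))=R$. Let $t_1>t_0$ be the last time before $T$ at which $\rho(t,X(t))=R/2$, and let $I=[t_1,T]$. On $I$ we have $M\geq R/2$ and $P(t,X(t))\gtrsim R^\gamma$. We use the test fields of Section \ref{dyadic} with $y=x-X(t)$.

\subsubsection*{First step: the corrector}
Let
$$\Gamma(y)=-\big(1-\zeta(8|y|)\big)\frac{y}{2\pi|y|^2}.$$
This field is curl free, and $-\dv\Gamma$ is the Dirac mass plus a bounded function. By \eqref{form} and \eqref{elem},
\begin{equation}\label{rep}
|\la\dot u,\Gamma\ra-F(t,X)|\lesssim\|F\|_1\lesssim H.
\end{equation}
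We cut off $\Gamma$ at a distance that depends on the energy $E_k$. For $k\geq0$ define
\begin{gather*}
h(s,\Lambda)=\Big(1-\zeta\Big(\frac{4\Lambda}{\sigma N}\Big)\Big)\zeta\Big(\frac s\Lambda\Big),\qquad\Lambda_k=\log\max\{N^8,RE_k\},\\
w_k=h\Big(\log\frac{|y|}{r_k},\Lambda_k\Big),\qquad\zeta_k=\zeta\Big(\frac{\ka_k}{N^6RH}\Big),\qquad\Psi_k=\big(\zeta_k+(1-\zeta_k)w_k\big)\Gamma.
\end{gather*}
Let $\Psi_{-1}=0$ and $\psi_k=\Psi_k-\Psi_{k-1}$. For large $k$ we have $\Psi_k=\Gamma$, so $\sum\psi_k=\Gamma$ is a finite sum. The corrector is
$$\Phi=\sum_{k\geq0}\la z_k,\psi_k\ra.$$

All the fields $\Psi_k$ and $\psi_k$ satisfy $|\psi|+|y||\n\psi|\lesssim|y|^{-1}$. By Lemma \ref{size}, their $k$-size is $\lesssim(NR)^{1/2}$. The field $\psi_k$ vanishes unless $k$ belongs to one of the sets
$$\mathcal A=\{k\geq0:\ \ka_k\leq N^6RH,\ \Lambda_k\leq\sigma N/2\},\qquad\mathcal T=\{k:\ N^6RH<\ka_k<4N^6RH\}.$$
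We record two sharper facts.
\begin{itemize}
\item[(a)] If $k\in\mathcal A$, then $\psi_k=0$ for $|y|\leq N^8r_k$. If also $k\geq1$, then $\psi_k$ has $k$-size $\lesssim(R/\Lambda_k)^{1/2}$. For every $k\in\mathcal A$, the field $(\p_\Lambda h)\Gamma$, evaluated at the same arguments as $w_k$, has $k$-size $\lesssim(R/\Lambda_k)^{1/2}$.
\item[(b)] The set $\mathcal T$ has at most two elements. If $k\in\mathcal T$, then $\psi_k=0$ for $|y|\geq2N^{16}r_k$, and $\psi_k$ has $k$-size $\lesssim(R\log N)^{1/2}$.
\end{itemize}
For (a), note that $0\leq\Lambda_{k-1}-\Lambda_k\leq\log2$ and $|\p_sh|+|\p_\Lambda h|\lesssim1/\Lambda$. So both fields are $\lesssim\Lambda_k^{-1}|y|^{-1}$. If $\Lambda_k\leq\sigma N/5$, they vanish for $|y|\geq r_ke^{3\Lambda_k}$. Otherwise $\Lambda_k\gtrsim N$. Lemma \ref{size} applies in both cases. For (b), note that $RE_{k-1}\leq RH/\ka_{k-1}\leq1$, so $\Lambda_k=\Lambda_{k-1}=8\log N$.

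Let $l$ be the first index with $\zeta_l=1$. By Lemma \ref{logH}, $l\lesssim NR$. Summation by parts gives
$$\Phi=\sum_{k<l}\la V_k,\Psi_k\ra+\la z_l,\Gamma\ra.$$
Only indices with $RE_k\leq R^{\sigma/2}$ contribute, and for these $\sum\delta_k^2\leq2R^{\sigma/2-1}$ by \eqref{delta}. So \eqref{pair1} and Cauchy--Schwarz give
\begin{equation}\label{Phi}
|\Phi|\lesssim(NR)^{1/2}\big(l^{1/2}R^{\sigma/4-1/2}+lR^{-2}\big)+1\lesssim R^{3/4}.
\end{equation}

The function $\Phi$ is absolutely continuous. The singularity of $\Gamma$ is harmless here, because $u\in L^2(t_0,T;W^{1,\infty})$. We have
\begin{equation}\label{dPhi}
\Phi'=\la\dot u,\Gamma\ra-I_1+I_2+I_3,
\end{equation}
where
$$I_1=\sum_k\la\dot v_k,\psi_k\ra,\qquad I_2=\sum_k\la z_k,(u-u(X))\cdot\n\psi_k\ra,\qquad I_3=\sum_k\la V_k,\p_t\Psi_k\ra.$$
In $I_3$ the derivative is taken at fixed $y$, and we have summed by parts.

\subsubsection*{Second step: the acceleration term $I_1$}
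We claim that
\begin{equation}\label{weights}
\sum_{k\in\mathcal A}\Lambda_k^{-1/2}\alpha_k\lesssim(NH)^{1/2},\qquad\sum_{k\in\mathcal A}\Lambda_k^{-1/2}a_k\lesssim(H\log N)^{1/2}.
\end{equation}
The numbers $x_k=\log(N^8RH/\ka_k)\geq1$ form an arithmetic progression of step $\log2$. We have
$$a_k^2\lesssim\alpha_k^2\lesssim\ka_ke^{\Lambda_k}/R\leq He^{2\Lambda_k-x_k}.$$
The indices with $\Lambda_k\leq x_k/4$ therefore contribute $\lesssim H^{1/2}$ to both sums. The other indices satisfy $x_k<4\Lambda_k\lesssim N$. For them $\sum\Lambda_k^{-1/2}\lesssim\sqrt N$ and $\sum\Lambda_k^{-1}\lesssim\log N$. Since $\alpha_k^2\leq H$ and $\sum a_k^2\lesssim H$, the claim follows.

We now apply Lemma \ref{accel} to each term of $I_1$.
\begin{itemize}
\item If $0\in\mathcal A$, then $\alpha_0^2\lesssim R^{3\sigma/2}$. The term $k=0$ is $\lesssim NR^{1+3\sigma/4}H^{1/2}\lesssim RH$.
\item For $k\in\mathcal A$ with $k\geq1$, we use (a). In the minimum we take $(\ka_kH)^{1/2}$ when $\ka_k\leq RH$, which gives a geometric sum $\lesssim RH$. For the remaining $O(\log N)$ indices we take $B+H$ and use $\Lambda_k\geq\log N$. The other terms are summed by \eqref{weights}.
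\item For $k\in\mathcal T$ we use (b), and take $B+H$ in the minimum.
\end{itemize}
Altogether,
\begin{equation}\label{I1}
|I_1|\lesssim(N\log N)^{1/2}RH+(R\log N)^{1/2}B.
\end{equation}

\subsubsection*{Third step: the transport term $I_2$}
Let $U=H^{1/N}\|\n u\|_N$. By \eqref{gu}, $g_u\lesssim R^{1/2}B+H$. Moreover $R^\gamma H^{1/N}\lesssim R^\gamma+H$. So \eqref{GN}, \eqref{Morrey} and \eqref{elem} give
\begin{equation}\label{U}
U\lesssim N^{3/2}\big(H+R^{1/2}B\big)+NR^\gamma.
\end{equation}

Let $k\in\mathcal A$. We use Morrey's inequality \eqref{Morrey} up to the radius $R^{-2}H^{-1/2}$, and Poincar\'e's inequality on larger dyadic discs. For $0<s\leq1/4$ this gives
$$\Big(\frac1{s^2}\int_{|y|\leq s}|u-u(X)|^2\Big)^{1/2}\lesssim H^{1/2}\big(N+(sH^{1/2})^{1/2}\big)+\frac{U}{R^2H^{1/2}},$$
where we have bounded $\log_+(sH^{1/2})$ by a square root. We sum over the dyadic annuli in $|y|\geq N^8r_k$, and use $R^{1/2}\|z_k\|_\rho/r_k\lesssim Ra_k$. The $k$-th term of $I_2$ is then
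$$\lesssim N^{-4}Ra_k\Big(H^{1/2}\big(N+(r_kH^{1/2})^{1/2}\big)+\frac U{R^2H^{1/2}}\Big).$$
Since $a_k\lesssim1/r_k$, the sum of $a_k(r_kH^{1/2})^{1/2}$ over the indices with $r_kH^{1/2}\geq1$ is $\lesssim H^{1/2}$. With \eqref{sums}, the indices in $\mathcal A$ contribute $\lesssim RH+U/R$.

Let $k\in\mathcal T$. Then $\psi_k$ is supported in $|y|\leq H^{-1/2}$. Define $p$ by $1/p=1/2-2/N$. By \eqref{Morrey} and H\"older's inequality, the $k$-th term is
$$\lesssim\|\n u\|_N\int_{|y|\leq H^{-1/2}}\frac{\rho|z_k|}{|y|^{1+2/N}}\lesssim\sqrt N\,H^{-1/N}\|\n u\|_N\|\rho z_k\|_p.$$
We have $\|\rho z_k\|_2\leq(RH/\ka_k)^{1/2}\leq N^{-3}$. Let $s=4+\log H$, so that $s\lesssim R^2$ by Lemma \ref{logH}. By \eqref{GN}, \eqref{Poincare} and \eqref{Dk}, $\|\rho z_k\|_s\lesssim R^2H^{1/2}$. We interpolate between $L^2$ and $L^s$ with the exponent $\vartheta=\frac4N(1+\frac2{s-2})$. This gives
$$\|\rho z_k\|_p\lesssim N^{-3(1-\vartheta)}(R^2H^{1/2})^\vartheta\lesssim N^{-3}H^{2/N}.$$
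So the term is $\lesssim N^{-5/2}U$. By \eqref{U},
\begin{equation}\label{I2}
|I_2|\lesssim RH+R^{1/2}B+R^\gamma/N.
\end{equation}

\subsubsection*{Fourth step: the motion of the cutoffs $I_3$}
We have
$$\p_t\Psi_k=\zeta_k'(1-w_k)\Gamma+(1-\zeta_k)\Lambda_k'(\p_\Lambda h)\Gamma.$$
The first part vanishes unless $k\in\mathcal T$. In that case $|\zeta_k'|\lesssim|H'|/H$ and $\delta_k^2\lesssim E_k\leq N^{-6}/R$. By \eqref{pair1}, it contributes $\lesssim N^{-5/2}|H'|/H$.

For almost every $t$, the second part vanishes unless $k$ belongs to
$$\mathcal W=\{k\geq0:\ N^8<RE_k<R^{\sigma/2}\}\subset\mathcal A.$$
For $k\in\mathcal W$ we have $Y_k\geq N^8R^\sigma$. Since $Y_k\leq\Y(u)\lesssim D+R^\sigma$, it follows that $Y_k\lesssim D$ and $\ka_k\lesssim RD$. Moreover \eqref{Cw} and \eqref{Fk} give
\begin{equation}\label{Ck}
|\CC(v_k)|\lesssim(NR\ka_kD)^{1/2}a_kY_k^{1/2}.
\end{equation}
By (a), \eqref{pair1} and \eqref{dE}, the second part contributes at most a constant times
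$$R^{1/2}\sum_{k\in\mathcal W}\Big(D_k+\frac{|\CC(v_k)|}{\ka_k}\Big)\frac{\delta_k+R^{-2}E_k^{1/2}}{E_k}.$$
By \eqref{delta} and the definition of $a_k$, we have $\delta_k+R^{-2}E_k^{1/2}\lesssim a_k\ka_k^{-1/2}$. So \eqref{Ck} and \eqref{sums} bound the terms containing $\CC(v_k)$ by
$$\sqrt N\,RD^{1/2}\sum a_k^2Y_k^{-1/2}\lesssim\sqrt N\,RH.$$
For the terms containing $D_k$ we write
$$\delta_kE_k^{-1}\leq N^{-4}E_k^{-1/2}+N^4\delta_k^2E_k^{-3/2}.$$
By \eqref{delta} and $E_{k+1}\geq E_k/2$, we have $\sum_{\mathcal W}\delta_k^2E_k^{-3/2}\lesssim N^{-4}R^{1/2}$. Since $D_k\leq H$, we conclude that
\begin{equation}\label{I3}
|I_3|\lesssim\sqrt N\,RH+N^{-5/2}\frac{|H'|}H+N^{-4}R^{1/2}\mathcal S,\qquad\mathcal S=\sum_{k\in\mathcal W}D_kE_k^{-1/2}.
\end{equation}

It remains to integrate $\mathcal S$, which we do on all of $[t_0,T]$. Let $g$ be the Lipschitz function with $g(0)=0$ whose derivative is $\frac12E^{-1/2}$ for $N^8<RE<R^{\sigma/2}$ and zero elsewhere. By \eqref{dE} and \eqref{Ck},
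$$\frac d{dt}\sum_kg(E_k)+\mathcal S\lesssim(NRD)^{1/2}\sum_{k\in\mathcal W}a_k\lesssim N^{3/2}R^{1/2}D.$$
The last inequality uses $a_k^2\lesssim\min\{\ka_k,D\}$ and $\ka_k\lesssim RD$. By \eqref{t0}, $E_k(t_0)\lesssim R^{-1-\sigma}$, so every $g(E_k(t_0))$ vanishes. Hence \eqref{energy} gives
\begin{equation}\label{S}
\int_{t_0}^T\mathcal S\,dt\lesssim N^{3/2}R^{1/2}.
\end{equation}

\subsubsection*{Last step: conclusion}
Let $L=(N\log N)^{1/2}$. Young's inequality gives
$$(R\log N)^{1/2}B\leq LRH+\frac LN\frac{B^2}H.$$
We combine \eqref{form}, \eqref{rep}, \eqref{dPhi}, \eqref{I1}, \eqref{I2} and \eqref{I3}. For almost every $t\in I$,
$$\frac d{dt}\big(\theta(\rho(t,X))+\Phi\big)+P(t,X)\lesssim LRH+\frac LN\,\frac{B^2+|H'|}H+\frac{R^\gamma}N+N^{-4}R^{1/2}\mathcal S.$$
Since $M\geq R/2$ on $I$, we have $\int_IRH\,dt\lesssim\E+R^{1+2\sigma}|I|$. By \eqref{H2}, $\theta(R)-\theta(R/2)\gtrsim R/\sqrt N$. Integrating over $I$ and using Lemma \ref{logH}, \eqref{Phi} and \eqref{S}, we obtain
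$$\frac R{\sqrt N}+R^\gamma|I|\lesssim L\E+\Big(LR^{1+2\sigma}+\frac{R^\gamma}N\Big)|I|+R^{3/4}+RN^{-5/2}.$$
Because $1+2\sigma<\gamma$, for large $R$ every term on the right except the first is absorbed by the left-hand side. Thus $\E\gtrsim R/(N\sqrt{\log N})$. This is the second inequality in \eqref{alt}, after decreasing $c_0$ if necessary. Proposition \ref{key} is proved. \qed

\section{Proof of Theorem \ref{theo2}}\label{proof2}
The function $s^\beta$ is not $C^1$ at the origin. We therefore modify it there, and then show that the density never enters the modified range.

\subsubsection*{First step: choice of $\beta_0$}
For $1/2\leq\beta\leq1$ and $0<\varepsilon\leq1/2$, let $\lambda_\varepsilon(s)=\lambda_0s^\beta\zeta(s/\varepsilon)$. These functions are smooth. They satisfy \eqref{H1} with a constant $K'=K'(\mu,K)\geq4K$ that does not depend on $\beta$ or $\varepsilon$. Let $R_*=R_*(\mu,\gamma,K')>e^2$, and set
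$$\beta_0=1-\frac1{\log R_*}.$$
For $\beta_0\leq\beta\leq1$ and $2\leq s\leq R_*$ we have $\lambda_\varepsilon(s)\geq s/(eK)$, so \eqref{H2} holds with $K'$. Theorem \ref{theo1} and its proof give a global strong solution for $\lambda_\varepsilon$. It satisfies $\rho\leq R_*$, \eqref{decay} and \eqref{unif}, with constants independent of $\varepsilon$.

\subsubsection*{Second step: lower bound for the density}
Let $G=F+\bar P=\nu d-(P-\bar P)$. By \eqref{decay} and \eqref{unif}, $\|G\|_2\lesssim e^{-\eta_2t}$ for all $t>0$. By \eqref{form} and \eqref{Poincare}, $\|\n G\|_4\lesssim B+\|\n\dot u\|_2$. The inequality
$$\|G\|_\infty\lesssim\|G\|_2^{1/3}\|\n G\|_4^{2/3}+\|G\|_2,$$
together with H\"older's inequality in time and \eqref{unif}, gives $\int_0^\infty\|G\|_\infty dt\lesssim1$.

By Jensen's inequality, $\bar P\geq1$. So wherever $\rho\leq1$,
$$D_t\theta(\rho)=\bar P-P-G\geq-\|G\|_\infty.$$
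We have $\theta(\rho_0)\geq-C$, and $\theta(s)\leq2\mu\log s$ for $s\leq1$. Integrating along trajectories gives $\rho\geq c_*>0$ for all times, with $c_*$ independent of $\varepsilon$. For $2\varepsilon<c_*$, the solution therefore solves \eqref{NS} with $\lambda(\rho)=\lambda_0\rho^\beta$.

\subsubsection*{Third step: uniqueness}
Two global strong solutions with $\inf\rho>0$ both solve the problem with $\lambda_\varepsilon$ when $\varepsilon$ is small. They coincide by Theorem \ref{theo1}. \qed

\end{document}
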